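\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\title{On the $\Sigma$-invariants of graph products of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Bieri--Neumann--Strebel--Renz invariants of an arbitrary graph product of groups, in every degree. Over a field, a character belongs to $\Sigma^n$ if and only if it satisfies a link condition in which each vertex is counted with a weight given by the invariants of its vertex group. Over $\Z$ we obtain a necessary and sufficient condition in terms of the same links and of the direct products carried by the cliques. The homotopical invariants are then obtained by adding one condition of simple connectivity. As applications, we describe $\Sigma^2$ explicitly and, when the defining graph is not a join, we characterize the normal subgroups of type $F_n$ or $FP_n$.
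\end{abstract}

\noindent 2020 \emph{Mathematics subject classification.} Primary 20J05, 20F65; Secondary 57M07, 20E06.

\noindent\emph{Keywords.} Graph products $\cdot$ $\Sigma$-invariants $\cdot$ Novikov homology $\cdot$ Finiteness properties.

\section{Introduction}

Let $\Gamma$ be a finite simple graph with vertex set $V$, and attach a non-trivial group $G_v$ to each $v\in V$. The \textbf{graph product} of these groups is
$$G_\Gamma=\Big(\mathop{\ast}_{v\in V}G_v\Big)\Big/\big\langle\!\big\langle\,[G_u,G_v]\mid u,v\text{ adjacent in }\Gamma\,\big\rangle\!\big\rangle.$$
A graph without edges gives a free product and a complete graph gives a direct product. Infinite cyclic vertex groups give the right-angled Artin groups (RAAGs). A \textbf{clique} is a possibly empty set $\sigma$ of pairwise adjacent vertices, and it generates the direct product $G_\sigma=\prod_{v\in\sigma}G_v$. The cliques are the simplices of the \textbf{flag complex} $L$ of $\Gamma$.

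The $\Sigma$-invariants of Bieri, Neumann, Strebel and Renz \cite{BNS,BR,Renz} are sets $\Sigma^n(G)$ and $\Sigma^n(G,R)$ of classes of characters $\chi:G\to\R$, where $R$ is a coefficient ring. They decide which subgroups of $G$ containing $G'$ are of type $F_n$ or $FP_n$. The problem of computing them for graph products goes back to the 1990s, and the following cases have been treated:
\begin{itemize}
\item $n=1$, with arbitrary vertex groups. (\cite{Meinert95} Meinert)
\item RAAGs, in all degrees. (\cite{MMV} Meier--Meinert--VanWyk, \cite{BuxG} Bux--Gonzalez)
\item Direct products, in all degrees, over a field. (\cite{BG} Bieri--Geoghegan)
\item Cyclic vertex groups. (\cite{Escartin} Escart\'in-Ferrer)
\item Vertex groups of type $FP_\infty$ with dense invariants, for which it is known when $\Sigma^n(G_\Gamma,\Z)$ is dense and when it is empty. (\cite{AEM} Ardaiz Gal\'e--Escart\'in Ferrer--Mart\'inez P\'erez)
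\end{itemize}
Moreover, the properties $FP_n(R)$ for Bestvina--Brady kernels in certain graph products with torsion are studied in \cite{FS}. Graph products over trees are the subject of an unpublished manuscript of Meier, Meinert and VanWyk, which we know only through \cite{BG}. To our knowledge, no description for general graphs and vertex groups was available in any degree $n\geq2$.

In this paper we give such a description. Call a vertex $v$ \textbf{living} if $\chi(G_v)\neq0$ and \textbf{dead} otherwise. The \textbf{living link} $\lk^\chi(\sigma)$ of a clique $\sigma$ is the subcomplex of $L$ spanned by the living vertices outside $\sigma$ that are adjacent to all of $\sigma$. For a non-zero character of a group $H$, let $w_R(H,\chi)$ be the least $m$ such that $[\chi]\notin\Sigma^m(H,R)$. We give a living vertex the \textbf{weight} $w_R(G_v,\chi)$ and a dead vertex the weight $1$, and we let $w_R(\sigma)$ be the sum of the weights in $\sigma$. The \textbf{weighted $n$-link condition} over $R$ asks that $\lk^\chi(\sigma)$ be $(n-1-w_R(\sigma))$-acyclic over $R$ for every clique $\sigma$. We prove:

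\begin{theorem}\label{thm:field}
Let $\F$ be a field, let the vertex groups be of type $FP_n(\F)$ and let $0\neq\chi:G_\Gamma\to\R$ be a character. Then $[\chi]\in\Sigma^n(G_\Gamma,\F)$ if and only if $\chi$ satisfies the weighted $n$-link condition over $\F$.
\end{theorem}

For a complete graph this is the product formula of Bieri and Geoghegan, which is one of the inputs of our proof. Sch\"utz \cite{Schutz} showed that the product formula fails over $\Z$, so the integral statement must be different. We write $\sigma^+$ and $\sigma^0$ for the sets of living and dead vertices of $\sigma$.

\begin{theorem}\label{thm:integers}
Let the vertex groups be of type $FP_n$ and let $0\neq\chi:G_\Gamma\to\R$ be a character. Then $[\chi]\in\Sigma^n(G_\Gamma,\Z)$ if and only if
\begin{enumerate}
\item[i)] $\chi$ satisfies the weighted $n$-link condition over $\F_p$ for every prime $p$, and
\item[ii)] $\lk^\chi(\sigma)$ is $\big(n-1-|\sigma^0|-w_\Z(G_{\sigma^+},\chi)\big)$-acyclic over $\Q$ for every clique $\sigma$, where the trivial group has $w_\Z=0$.
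\end{enumerate}
The weighted $n$-link condition over $\Z$ implies i) and ii). It is equivalent to them if each vertex has the same weight over $\Z$ as over every field.
\end{theorem}

Thus, in general, the integral invariants are expressed through those of the direct products $G_{\sigma^+}$, which we do not try to decompose further. The homotopical invariants need one more condition, on the \textbf{living complex} $L^\chi=\lk^\chi(\emptyset)$.

\begin{theorem}\label{thm:homotopical}
Let the vertex groups be of type $F_n$, $n\geq2$, and let $0\neq\chi:G_\Gamma\to\R$ be a character.
\begin{enumerate}
\item[i)] If there are at least two living vertices, then $[\chi]\in\Sigma^n(G_\Gamma)$ if and only if $[\chi]\in\Sigma^n(G_\Gamma,\Z)$ and $L^\chi$ is simply connected.
\item[ii)] If $v$ is the only living vertex, then $[\chi]\in\Sigma^n(G_\Gamma)$ if and only if $v$ is adjacent to all the other vertices and $[\chi|_{G_v}]\in\Sigma^n(G_v)$.
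\end{enumerate}
\end{theorem}

The finiteness hypotheses in these theorems lose nothing: if one of them fails, the corresponding invariant of $G_\Gamma$ is empty. Together with a result of Casals-Ruiz and Lopez de Gamiz Zearra \cite{CZ}, the theorems also apply to normal subgroups that do not contain the derived subgroup.

\begin{corollary}\label{cor:normal}
Assume that $\Gamma$ has at least two vertices and is not a join, and that the vertex groups are of type $FP_n$ with $n\geq1$ (resp.\ $F_n$ with $n\geq2$). A normal subgroup $1\neq N\trianglelefteq G_\Gamma$ is of type $FP_n$ (resp.\ $F_n$) if and only if it has finite index in $NG_\Gamma'$ and every non-zero character vanishing on $N$ satisfies the conditions of Theorem \ref{thm:integers} (resp.\ Theorem \ref{thm:homotopical}).
\end{corollary}

Our main tool is a decomposition of the Novikov chain complex of $G_\Gamma$, when all the vertices are living, as a direct sum indexed by the cliques (Proposition \ref{prop:split}). It comes from a change of basis that makes part of the differential simplicial. Normalizations of this kind, with commutative coefficients, appear in \cite{PS} for RAAGs and in \cite[Section 6.2]{EM} for Artin groups. Here the coefficient ring is not commutative, and we only use that coefficients coming from adjacent vertices commute. The decomposition has the same shape as the formulas of Davis and Okun \cite{DO} for the group ring and $\ell^2$-cohomology of graph products of infinite groups, and as the splittings of polyhedral products in \cite{BBCG}.

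Section \ref{sec:prelim} collects the background material, and section \ref{sec:link} compares the weighted $n$-link condition with its predecessors. In section \ref{sec:novikov} we compute the first degree in which the Novikov homology of a graph product does not vanish, over any commutative ring and with no finiteness hypothesis. Theorems \ref{thm:field} and \ref{thm:integers} are deduced in section \ref{sec:homological}, and Theorem \ref{thm:homotopical} is proved in section \ref{sec:homotopical}. Section \ref{sec:appl} contains Corollary \ref{cor:normal} and other applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{$\Sigma$-invariants}

Throughout, $R$ is a non-zero commutative ring, and the restriction of a character $\chi$ to a subgroup is again denoted by $\chi$. The \textbf{character sphere} $S(H)$ of a finitely generated group $H$ consists of the classes $[\chi]$ of non-zero characters $H\to\R$ modulo positive scalars.

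\begin{definition}
Put $H_\chi=\{h\in H\mid\chi(h)\geq0\}$. Then
$$\Sigma^n(H,R)=\{[\chi]\in S(H)\mid R\text{ is of type }FP_n\text{ over }RH_\chi\}.$$
If $H$ is of type $F_n$, let $X$ be the universal cover of a $K(H,1)$ with one vertex and finite $n$-skeleton. Identify the vertices of $X$ with $H$, and let $X^{\geq t}$ be the largest subcomplex whose vertices satisfy $\chi\geq t$. Then $[\chi]\in\Sigma^n(H)$ if there is some $\lambda\geq0$ such that $X^{\geq t}\hookrightarrow X^{\geq t-\lambda}$ is trivial on $\pi_i$ for all $i<n$ and all $t$.
\end{definition}

The definition does not depend on the $K(H,1)$. The invariants are empty when $H$ is not of type $FP_n(R)$, resp.\ $F_n$. We have $\Sigma^n(H)\subseteq\Sigma^n(H,\Z)\subseteq\Sigma^n(H,R)$, with equalities for $n\leq1$, and $\Sigma^n(H)=\Sigma^2(H)\cap\Sigma^n(H,\Z)$ for $n\geq2$ (cf.\ \cite{BR,Renz}). We set
$$w_R(H,\chi)=\inf\{m\mid[\chi]\notin\Sigma^m(H,R)\}\in\{1,2,\dots,\infty\}\quad\text{if }\chi\neq0,\qquad w_R(H,0)=0.$$
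When studying $\Sigma^n$ there is no need to distinguish between values larger than $n$. We write $a=_nb$ and $a\geq_nb$ for the corresponding relations between $\min(a,n+1)$ and $\min(b,n+1)$.

\begin{theorem}[\cite{BR,Renz}]\label{thm:BR}
Let $H$ be of type $FP_n$ (resp.\ $F_n$) and $H'\leq N\leq H$. Then $N$ is of type $FP_n$ (resp.\ $F_n$) if and only if $\Sigma^n(H,\Z)$ (resp.\ $\Sigma^n(H)$) contains every $[\chi]\in S(H)$ with $\chi(N)=0$.
\end{theorem}

In the next statement the inequality is due to Meinert, the equality to Bieri and Geoghegan, and ii) to Meier, Meinert and VanWyk.

\begin{theorem}[\cite{BG} Theorems 1.1--1.3]\label{thm:product}
Let $\chi=(\chi_1,\chi_2)$ be a character of $H=H_1\times H_2$ with $\chi_1\neq0$.
\begin{enumerate}
\item[i)] Let $R$ be $\Z$ or a field, let $H_1,H_2$ be of type $FP_n(R)$ and let $\chi_2\neq0$. Then $w_R(H,\chi)\geq_nw_R(H_1,\chi_1)+w_R(H_2,\chi_2)$, and $=_n$ holds if $R$ is a field.
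\item[ii)] Let $H_1,H_2$ be of type $F_n$. If $\chi_2\neq0$, then $[\chi]\in\Sigma^n(H)$ if and only if $[\chi]\in\Sigma^n(H,\Z)$. If $\chi_2=0$, then $[\chi]\in\Sigma^n(H)$ if and only if $[\chi_1]\in\Sigma^n(H_1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Meinert97}, see also \cite{MMV} Theorem 3.2]\label{thm:action}
Let $X$ be a simply connected $H$-CW-complex with cocompact $2$-skeleton and let $\chi$ be a character of $H$. Assume that for every $p$-cell $c$ with $p\leq2$ we have $\chi(H_c)\neq0$ and $[\chi]\in\Sigma^{2-p}(H_c)$, where $H_c$ is the stabilizer of $c$. Then $[\chi]\in\Sigma^2(H)$.
\end{theorem}

\subsection{Novikov homology}

Let $H$ be any group and $\chi$ a character, possibly zero. The \textbf{Novikov ring} $\Lambda_H=\widehat{RH}^\chi$ consists of the formal sums $\sum r_hh$, $r_h\in R$, whose support contains only finitely many $h$ with $\chi(h)<t$, for each $t\in\R$. If $\chi(h)>0$, then $1-h$ has the inverse $\sum_{k\geq0}h^k$. Hence $h-1$ is a unit of $\Lambda_H$ whenever $\chi(h)\neq0$.

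For a finite simplicial complex $K$, let $C(K)$ be its augmented integral chain complex, graded by the number of vertices. Thus $H_j(R\otimes C(K))=\overline H_{j-1}(K,R)$, and the empty complex gives $\Z$ in degree $0$. Put
$$c_R(K)=\inf\{j\mid\overline H_{j-1}(K,R)\neq0\}.$$
We call $K$ \textbf{$m$-acyclic} over $R$ if $c_R(K)\geq m+2$. This means non-empty for $m=-1$, and it is no condition for $m<-1$. Note that
\begin{equation}\label{eq:acyclic}
a+c_R(K)>n\iff K\text{ is }(n-1-a)\text{-acyclic over }R.
\end{equation}

\begin{definition}
Let $P_H$ be a free resolution of $\Z$ by left $\Z H$-modules. The \textbf{depth} of $\chi$ with coefficients in $K$ is
$$d_R(H,\chi;K)=\inf\{i\mid H_i((\Lambda_H\otimes_HP_H)\otimes_\Z C(K))\neq0\}.$$
If $K$ is empty we omit it, so $d_R(H,\chi)=\inf\{i\mid H_i(H,\Lambda_H)\neq0\}$. In particular $d_R(H,0)=0$.
\end{definition}

The connection with the $\Sigma$-invariants is Sikorav's theorem, which we state in our notation.

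\begin{theorem}[\cite{Sikorav}, \cite{Fisher} Theorem 5.3]\label{thm:sikorav}
If $H$ is of type $FP_n(R)$, then $w_R(H,\chi)=_nd_R(H,\chi)$. In other words, for $\chi\neq0$ and $m\leq n$ we have $[\chi]\in\Sigma^m(H,R)$ if and only if $d_R(H,\chi)>m$.
\end{theorem}

\begin{lemma}\label{lem:coeff}
\begin{enumerate}
\item[i)] Let $D$ be a non-negative complex of free left modules over a ring $\Lambda$, with $H_i(D)=0$ for $i<d$. Then $H_i(M\otimes_\Lambda D)=0$ for $i<d$ and every right $\Lambda$-module $M$.
\item[ii)] If $J\leq H$, then $d_R(J,\chi;K)$ does not change when $\Lambda_J$ is replaced by $\Lambda_H$ in its definition.
\item[iii)] If $\rho:H\to J$ is a retraction with $\chi\circ\rho=\chi$, then $d_R(H,\chi)\leq d_R(J,\chi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For i), observe that $D$ has a $\Lambda$-linear contracting homotopy in degrees $<d$. For ii), $\Lambda_H$ is a $\Lambda_J$-module, so by i) the value cannot decrease. It cannot increase, because deleting the terms outside $J$ is a retraction $\Lambda_H\to\Lambda_J$ of right $\Z J$-modules. For iii), $\rho$ extends to a ring homomorphism $\Lambda_H\to\Lambda_J$. By i), $H_i(H,\Lambda_J)=0$ for $i<d_R(H,\chi)$, and $H_i(J,\Lambda_J)$ is a retract of this group.
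\end{proof}

\subsection{Graph products}\label{sec:gp}

From now on $G=G_\Gamma$. For $U\subseteq V$, the subgroup $G_U$ generated by the $G_u$, $u\in U$, is the graph product over the induced subgraph, and it is a retract of $G$. If $\lk(v)$ denotes the set of neighbours of $v$, then
\begin{equation}\label{eq:amalgam}
G=A\ast_J(G_v\times J),\qquad A=G_{V\setminus\{v\}},\quad J=G_{\lk(v)}.
\end{equation}
It follows that $G$ is of type $F_n$ or $FP_n(R)$ if and only if all the vertex groups are (cf.\ \cite{Alonso,Cohen}).

Choose for each $v$ a $K(G_v,1)$ complex $B_v$ with a single vertex. The subcomplex
$$B_\Gamma=\bigcup_{\sigma\in L}\prod_{v\in\sigma}B_v\subseteq\prod_{v\in V}B_v$$
is a $K(G,1)$. This follows by induction, since $B_\Gamma$ has a decomposition that realizes (\ref{eq:amalgam}). Let $P_v$ and $P_\Gamma$ be the cellular chain complexes of the universal covers of $B_v$ and $B_\Gamma$, and put $P_\sigma=\bigotimes_{v\in\sigma}P_v$. Then $P_\Gamma$, which is the resolution of \cite{Cohen}, is the sum of its subcomplexes $\Z G\otimes_{G_\sigma}P_\sigma$. It has a $\Z G$-basis formed by the products $\bigotimes_{v\in\sigma}x_v$, where $\sigma\in L$ and each $x_v$ is a cell of $B_v$ of positive dimension.

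We also need Green's normal form \cite{Green}. A \textbf{syllable} is a non-trivial element of a vertex group. A word in syllables is \textbf{reduced} if no two syllables of the same vertex can be brought together by interchanging consecutive syllables of adjacent vertices. Every $g\in G$ has a reduced word, which is unique up to such interchanges. The vertices that occur in it form the \textbf{support} of $g$. The vertices that can occur in the first position form a clique $\ini(g)$, which is non-empty for $g\neq1$.

\begin{lemma}\label{lem:initial}
For every $g\in G$ and every clique $\sigma$, the set $\bigcup_{x\in gG_\sigma}\ini(x)$ is a clique.
\end{lemma}
\begin{proof}
We may assume that $g$ has the fewest syllables in its coset. Then no reduced word for $g$ ends with a syllable of a vertex of $\sigma$. So for $a\in G_\sigma$ the concatenation of reduced words for $g$ and $a$ is reduced. Hence $\ini(ga)\subseteq\ini(g)\cup\tau$, where $\tau$ is the set of vertices of $\sigma$ that are adjacent to the whole support of $g$. The set $\ini(g)\cup\tau$ is a clique, and it does not depend on $a$.
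\end{proof}

\section{Weighted $n$-link condition}\label{sec:link}

For a RAAG, the theorem of Meier, Meinert and VanWyk \cite{MMV} says that $[\chi]\in\Sigma^n(G,R)$ if and only if $\lk^\chi(\sigma)$ is $(n-1-|\sigma|)$-acyclic over $R$ for every clique $\sigma$ of dead vertices. The remaining cliques play no role, because a non-zero character of a free abelian group lies in $\Sigma^m$ for every $m$.

For general vertex groups a living vertex can be an obstruction too. This is already visible in Meinert's description of $\Sigma^1$ \cite{Meinert95}: $L^\chi$ must be connected, every dead vertex must have a living neighbour, and if $L^\chi$ is a single vertex $v$, then $[\chi]$ must lie in $\Sigma^1(G_v)$. By Theorem \ref{thm:product}, the degrees in which the living vertices of a clique fail add up over a field. The following definition takes both kinds of vertices into account.

\begin{definition}
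Let $\chi:G\to\R$ be a character. For a clique $\sigma$ put
$$\lk^\chi(\sigma)=\{\tau\in L\mid\tau\text{ consists of living vertices, }\tau\cap\sigma=\emptyset,\ \tau\cup\sigma\in L\},$$
$$w_R(\sigma)=|\sigma^0|+\sum_{v\in\sigma^+}w_R(G_v,\chi).$$
We say that $\chi$ satisfies the \textbf{weighted $n$-link condition} over $R$ if $\lk^\chi(\sigma)$ is $(n-1-w_R(\sigma))$-acyclic over $R$ for every clique $\sigma$, including $\sigma=\emptyset$.
\end{definition}

Only the cliques of weight at most $n$ impose a condition.

\begin{examples}\label{ex:weights}
In the first three examples the weights do not depend on $R$.
\begin{enumerate}
\item A living vertex with a polycyclic vertex group has weight $\infty$. For RAAGs we thus recover the condition of \cite{MMV}.
\item The character sphere of the Baumslag--Solitar group $BS(1,m)$, $m\geq2$, consists of two antipodal points. One has weight $1$ and the other has weight $\infty$.
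\item For Thompson's group $F$, two points of the circle $S(F)$ have weight $1$, the open arc between them has weight $2$, and all other points have weight $\infty$ (cf.\ \cite{BGK}).
\item For $n=1$ the condition says that $L^\chi$ is connected and that every vertex of weight $1$ has a living neighbour. This is Meinert's condition.
\end{enumerate}
\end{examples}

\section{Novikov homology of graph products}\label{sec:novikov}

In this section the vertex groups are arbitrary non-trivial groups and $\chi$ is any character. We first treat the case in which every vertex is living, and then add the dead vertices one at a time.

\subsection{Normalization of the chain complex}

We write $\lk(\sigma)$ for the link of a clique $\sigma$ in $L$, so $\lk(\emptyset)=L$.

\begin{proposition}\label{prop:split}
Let $\Z G\to\Lambda$ be a ring homomorphism. Assume that each $G_v$ contains an element $g_v$ such that $g_v-1$ maps to a unit of $\Lambda$. Then there is a chain homotopy equivalence
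$$\Lambda\otimes_GP_\Gamma\ \simeq\ \bigoplus_{\sigma\in L}(\Lambda\otimes_{G_\sigma}P_\sigma)\otimes_\Z C(\lk(\sigma)).$$
\end{proposition}
\begin{proof}
We may choose $B_v$ with a $1$-cell $e_v$ that represents $g_v$. Let $S_v\subseteq\Lambda$ be the subring generated by the image of $\Z G_v$ and $(g_v-1)^{-1}$, and put $Q_v=S_v\otimes_{G_v}P_v$. This is a complex of free $S_v$-modules with a single basis element $b_v$ in degree $0$, and $\partial e_v=(g_v-1)b_v$.

We change the basis of $Q_v$ in degree $1$. Replace $e_v$ by $\varepsilon_v=(g_v-1)^{-1}e_v$. Replace any other $1$-cell $x$, with $\partial x=(h-1)b_v$ say, by $x'=x-(h-1)\varepsilon_v$. Then $\partial\varepsilon_v=b_v$, and the elements $x'$ form a basis of the module of $1$-cycles. Let $X_v$ consist of the elements $x'$ and the cells of dimension at least $2$. It spans a subcomplex $N_v$, and
$$Q_v=N_v\oplus\big(S_v\varepsilon_v\xrightarrow{\ \cong\ }S_vb_v\big).$$
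In particular, $N_v\hookrightarrow Q_v$ is a chain homotopy equivalence over $S_v$.

If $u$ and $v$ are adjacent, then $S_u$ and $S_v$ commute elementwise, because an element that commutes with a unit also commutes with its inverse. So for each clique $\rho$ multiplication gives a ring homomorphism $S_\rho=\bigotimes_{v\in\rho}S_v\to\Lambda$, and
$$\Lambda\otimes_{G_\rho}P_\rho=\Lambda\otimes_{S_\rho}\bigotimes_{v\in\rho}Q_v.$$
For $\rho'\subseteq\rho$, the inclusion of the corresponding complexes inserts the factors $b_v$ with $v\in\rho\setminus\rho'$. Our changes of basis fix $b_v$ and preserve the span of the cells of positive dimension, so they are compatible with these inclusions. Therefore $\Lambda\otimes_GP_\Gamma$ has a $\Lambda$-basis formed by the products $\bigotimes_{v\in\rho}y_v$ with $\rho\in L$ and $y_v\in X_v\cup\{\varepsilon_v\}$.

Given such a product, let $\sigma=\{v\in\rho\mid y_v\in X_v\}$ and $\tau=\rho\setminus\sigma$. Up to sign, the product is $y\otimes\varepsilon_\tau$, where $y=\bigotimes_{v\in\sigma}y_v$ and $\varepsilon_\tau=\bigotimes_{v\in\tau}\varepsilon_v$. For fixed $\sigma$, the set $\tau$ runs over the simplices of $\lk(\sigma)$, including the empty one. If $\tau=\{v_0,\dots,v_k\}$, the Leibniz rule gives
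$$\partial(y\otimes\varepsilon_\tau)=\partial y\otimes\varepsilon_\tau+(-1)^{\deg y}\sum_{i=0}^k(-1)^i\,y\otimes\varepsilon_{\tau\setminus\{v_i\}},$$
and $\partial y$ lies in $\bigotimes_{v\in\sigma}N_v$. So the differential preserves $\sigma$, and we get an isomorphism
$$\Lambda\otimes_GP_\Gamma\cong\bigoplus_{\sigma\in L}\Big(\Lambda\otimes_{S_\sigma}\bigotimes_{v\in\sigma}N_v\Big)\otimes_\Z C(\lk(\sigma)).$$
Replacing each $N_v$ by the homotopy equivalent complex $Q_v$ gives the result.
\end{proof}

\subsection{Dead vertices}

\begin{proposition}\label{prop:dead}
Let $v$ be a dead vertex, $A=G_{V\setminus\{v\}}$ and $J=G_{\lk(v)}$. Then
$$d_R(G,\chi)=\min\{d_R(A,\chi),\ 1+d_R(J,\chi)\}.$$
\end{proposition}
\begin{proof}
Put $\Lambda=\Lambda_G$ and $e=d_R(J,\chi)$. Let $P_A,P_J\subseteq P_\Gamma$ be the resolutions given by the induced subgraphs, and let $\overline P_v$ be the quotient of $P_v$ by its part of degree $0$. Since $G_v$ commutes with $J$, it acts on the right on $W=\Lambda\otimes_JP_J$, through the factor $\Lambda$. The basis described in section \ref{sec:gp} gives a short exact sequence
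\begin{equation}\label{eq:ses}
0\to\Lambda\otimes_AP_A\to\Lambda\otimes_GP_\Gamma\to T\to0,\qquad T=W\otimes_{G_v}\overline P_v.
\end{equation}

We claim that $H_i(T)=0$ for $i\leq e$, and that $H_{e+1}(T)\neq0$ if $e$ is finite. The complex $\overline P_v$ is a free resolution of the augmentation ideal $I$ of $\Z G_v$, shifted up by one degree. Filtering by its degree we get a spectral sequence with $E^1_{p,q}=H_q(W)\otimes_{G_v}(\overline P_v)_p$ that converges to $H_*(T)$. By Lemma \ref{lem:coeff} ii), $H_q(W)=0$ for $q<e$. Hence $H_i(T)=0$ for $i\leq e$ and
$$H_{e+1}(T)=H_e(W)\otimes_{G_v}I.$$
Take a cycle $z\in\Lambda_J\otimes_JP_J\subseteq W$ that represents a non-zero element of $H_e(J,\Lambda_J)$, and take $1\neq h\in G_v$. Deleting the terms outside $J$ defines a chain map $W\to\Lambda_J\otimes_JP_J$. It fixes $z$, and it kills $zh$ because $Jh\cap J=\emptyset$. So $[z](h-1)\neq0$ in $H_e(W)$. This element is the image of $[z]\otimes(h-1)$ under the multiplication map $H_e(W)\otimes_{G_v}I\to H_e(W)$, which proves the claim.

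The long exact sequence of (\ref{eq:ses}) and Lemma \ref{lem:coeff} ii) now give $d_R(G,\chi)\geq\min\{d_R(A,\chi),e+1\}$. As $v$ is dead, the retraction $G\to A$ preserves $\chi$, so $d_R(G,\chi)\leq d_R(A,\chi)$ by Lemma \ref{lem:coeff} iii). Finally, suppose that $e+1<d_R(G,\chi)$. Then also $e<d_R(A,\chi)$, so both outer terms of the exact sequence
$$H_{e+1}(G,\Lambda)\to H_{e+1}(T)\to H_e(A,\Lambda)$$
vanish. This contradicts the claim.
\end{proof}

\subsection{The depth of a character}

\begin{theorem}\label{thm:depth}
For any graph product $G$, any character $\chi$ and any non-zero commutative ring $R$,
$$d_R(G,\chi)=\min_{\sigma\in L}\Big(|\sigma^0|+d_R\big(G_{\sigma^+},\chi;\lk^\chi(\sigma)\big)\Big).$$
\end{theorem}
\begin{proof}
We use induction on the number of dead vertices. If there are none, choose $g_v\in G_v$ with $\chi(g_v)\neq0$ for each $v$. Then Proposition \ref{prop:split} applies to $\Lambda=\Lambda_G$, and the formula follows from Lemma \ref{lem:coeff} ii). This includes the empty graph, for which both sides are $0$.

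Now let $v$ be dead. The cliques that do not contain $v$ are those of the graph induced on $V\setminus\{v\}$, and they have the same living links there. By induction, the minimum over them is $d_R(A,\chi)$. The cliques that contain $v$ are the sets $\tau\cup\{v\}$, where $\tau$ is a clique of the graph induced on $\lk(v)$. The living link of $\tau$ in that graph is $\lk^\chi(\tau\cup\{v\})$. By induction, the minimum over these cliques is $1+d_R(J,\chi)$. Proposition \ref{prop:dead} completes the proof.
\end{proof}

\section{Homological $\Sigma$-invariants of graph products}\label{sec:homological}

To apply Theorem \ref{thm:depth} we have to separate the contribution of the group $G_{\sigma^+}$ from that of the link.

\begin{lemma}\label{lem:kunneth}
Let $\chi$ be a character of a group $H$ and let $K$ be a finite simplicial complex.
\begin{enumerate}
\item[i)] If $\F$ is a field, then $d_\F(H,\chi;K)=d_\F(H,\chi)+c_\F(K)$.
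\item[ii)] $d_\Z(H,\chi;K)=\min\big\{d_\Z(H,\chi)+c_\Q(K),\ \min_pd_{\F_p}(H,\chi;K)\big\}$, where $p$ runs over the primes.
\end{enumerate}
\end{lemma}
\begin{proof}
Part i) is the K\"unneth formula. For ii), let $\Lambda=\widehat{\Z H}^\chi$ and $D=\Lambda\otimes_HP_H$. The ring $\Lambda$ has no additive torsion and $\Lambda/p\Lambda=\widehat{\F_pH}^\chi$. So the first non-zero homology of $D/pD$ is in degree $d_{\F_p}(H,\chi)$, and $d_{\F_p}(H,\chi)\geq d_\Z(H,\chi)$ by Lemma \ref{lem:coeff} i). The first non-zero homology of $D/p^kD$ is in that same degree. Indeed, it cannot occur earlier because $D/p^kD$ has a finite filtration with quotients $D/pD$, and it cannot occur later by Lemma \ref{lem:coeff} i) applied to the ring $\Lambda/p^k\Lambda$.

Decompose each $H_j(C(K))$ into cyclic groups of infinite or prime power order. Then $C(K)$ is homotopy equivalent to the direct sum of their standard free resolutions, shifted by $j$. In $D\otimes C(K)$, a summand $\Z$ contributes the homology of $D$ and a summand $\Z/p^k$ contributes that of $D/p^kD$, both shifted by $j$. Let $t_p$ be the least $j$ such that $H_j(C(K))$ has $p$-torsion, or $\infty$ if there is none. We obtain
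$$d_\Z(H,\chi;K)=\min\Big\{d_\Z(H,\chi)+c_\Q(K),\ \min_p\big(d_{\F_p}(H,\chi)+t_p\big)\Big\}.$$
Since $d_{\F_p}(H,\chi)\geq d_\Z(H,\chi)$, the minimum does not change if we replace $t_p$ by $\min\{t_p,c_\Q(K)\}=c_{\F_p}(K)$. Now use i).
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:field})]
By Theorems \ref{thm:sikorav} and \ref{thm:depth} and Lemma \ref{lem:kunneth} i), $[\chi]\in\Sigma^n(G,\F)$ if and only if
$$|\sigma^0|+d_\F(G_{\sigma^+},\chi)+c_\F(\lk^\chi(\sigma))>n\quad\text{for all }\sigma\in L.$$
Theorem \ref{thm:sikorav} and repeated use of Theorem \ref{thm:product} i) give $|\sigma^0|+d_\F(G_{\sigma^+},\chi)=_nw_\F(\sigma)$. By (\ref{eq:acyclic}), the inequalities above are therefore the weighted $n$-link condition.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:integers})]
Applying Lemma \ref{lem:kunneth} ii) to each term in Theorem \ref{thm:depth}, we see that $d_\Z(G,\chi)>n$ if and only if $d_{\F_p}(G,\chi)>n$ for every prime $p$ and
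$$|\sigma^0|+d_\Z(G_{\sigma^+},\chi)+c_\Q(\lk^\chi(\sigma))>n\quad\text{for all }\sigma\in L.$$
By Theorems \ref{thm:sikorav} and \ref{thm:field} and by (\ref{eq:acyclic}), these are conditions i) and ii).

Assume that $\chi$ satisfies the weighted $n$-link condition over $\Z$. A complex that is $m$-acyclic over $\Z$ is $m$-acyclic over every field. Since $w_{\F_p}(\sigma)\geq w_\Z(\sigma)$, we get i). Since $|\sigma^0|+w_\Z(G_{\sigma^+},\chi)\geq_nw_\Z(\sigma)$ by Theorem \ref{thm:product} i), we get ii).

Conversely, assume that $[\chi]\in\Sigma^n(G,\Z)$ and that the weights over $\Z$ and over all fields agree. Then $[\chi]\in\Sigma^n(G,\F)$ for every field $\F$. By Theorem \ref{thm:field}, the finite complex $\lk^\chi(\sigma)$ is $(n-1-w_\Z(\sigma))$-acyclic over every field, and hence over $\Z$.
\end{proof}

\section{Homotopical $\Sigma$-invariants of graph products}\label{sec:homotopical}

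As $\Sigma^n(G)=\Sigma^2(G)\cap\Sigma^n(G,\Z)$, the main point is to understand $\Sigma^2(G)$. In this section the vertex groups are finitely presented and each $B_v$ has finite $2$-skeleton. The first proof is a combinatorial form of the argument of Bestvina and Brady \cite{BB}, who project level sets onto the link of a distant vertex.

\begin{proposition}\label{prop:necessary}
If $[\chi]\in\Sigma^2(G)$, then $L^\chi$ is simply connected.
\end{proposition}
\begin{proof}
The complex $L^\chi$ is connected by Theorem \ref{thm:field}. For each living $v$ choose $g_v\in G_v$ with $\chi(g_v)>0$, and choose $B_v$ with a $1$-cell that represents $g_v$. Let $X$ be the universal cover of $B_\Gamma$ and let $X^{>0}$ be the largest subcomplex whose vertices satisfy $\chi>0$. Let $\rho$ be the retraction of $G$ that kills the dead vertex groups. Note that $\chi\circ\rho=\chi$.

For a cell $c$ of $X^{>0}$, let $\Delta(c)$ be the union of the sets $\ini(\rho(g))$, where $g$ runs over the vertices of the smallest subcomplex containing $c$. This set is non-empty, because $\chi(g)>0$ implies $\rho(g)\neq1$. The vertices in question lie in one coset $g_0G_\sigma$ with $\sigma\in L$, and $\rho(g_0G_\sigma)=\rho(g_0)G_{\sigma^+}$. So $\Delta(c)$ is a simplex of $L^\chi$ by Lemma \ref{lem:initial}. Moreover, $\Delta(c')\subseteq\Delta(c)$ whenever $c'$ lies in the smallest subcomplex containing $c$. As simplices are contractible, we can construct skeleton by skeleton a map
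$$f:X^{>0}\to L^\chi$$
that sends each cell $c$ into $\Delta(c)$.

Let $\lambda$ be as in the definition of $\Sigma^2(G)$, and choose $k\geq1$ such that $t=k\min_v\chi(g_v)>\lambda$, where $v$ runs over the living vertices. For an oriented edge $(u,v)$ of $L^\chi$, consider the edge path in $X$ with vertices
$$g_u^k,\ g_u^kg_v,\ \dots,\ g_u^kg_v^k,\ g_u^{k-1}g_v^k,\ \dots,\ g_v^k.$$
It lies in $X^{\geq t}$, and $f$ maps it to a path from $u$ to $v$ inside the edge $\{u,v\}$. Given an edge loop $\gamma$ in $L^\chi$, we concatenate these paths to get a loop $\widetilde\gamma$ in $X^{\geq t}$ with $f\circ\widetilde\gamma\simeq\gamma$. The loop $\widetilde\gamma$ is null-homotopic in $X^{\geq t-\lambda}\subseteq X^{>0}$. Hence $\gamma$ is null-homotopic in $L^\chi$.
\end{proof}

For the converse we use Theorem \ref{thm:action}. The usual coset complex of $G$ is not suitable, since its vertex stabilizers include the groups $G_v$, on which $\chi$ need not lie in $\Sigma^2$. We build instead a complex in which each $G_\sigma$ stabilizes only cells of large enough dimension.

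\begin{proposition}\label{prop:sufficient}
Assume that $[\chi]\in\Sigma^2(G,\Z)$ and that $L^\chi$ is simply connected and has at least two vertices. Then $[\chi]\in\Sigma^2(G)$.
\end{proposition}
\begin{proof}
We use induction on the number of dead vertices. Suppose first that there are none, so that $L^\chi=L$.

We construct a CW-complex $Y$ with finite skeleta in which every cell has a non-empty clique as its \textbf{type}. For each non-empty clique $\sigma$, the cells whose type contains $\sigma$ will form a contractible subcomplex $Y_\sigma$. We go through the cliques in order of decreasing size. When we reach $\sigma$, the cells whose type strictly contains $\sigma$ form the complex
$$Y_{>\sigma}=\bigcup_{u\text{ vertex of }\lk(\sigma)}Y_{\sigma\cup\{u\}}.$$
An intersection $\bigcap_{u\in\tau}Y_{\sigma\cup\{u\}}$ equals $Y_{\sigma\cup\tau}$ if $\sigma\cup\tau$ is a clique, and is empty otherwise. So $Y_{>\sigma}\simeq\lk(\sigma)$ by the nerve theorem. We obtain $Y_\sigma$ from $Y_{>\sigma}$ by attaching cells of type $\sigma$ as follows. We add a vertex if $Y_{>\sigma}$ is empty, and we add edges joining its components if it is disconnected. Then we kill the homotopy groups one after another. The first non-trivial homotopy group of a connected complex with finite skeleta is finitely generated, so finitely many cells suffice in each dimension. By construction:
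\begin{itemize}
\item there is a $0$-cell of type $\sigma$ only if $\lk(\sigma)$ is empty,
\item there is a $1$-cell of type $\sigma$ only if $\lk(\sigma)$ is non-empty and disconnected.
\end{itemize}
The nerve theorem also gives $Y=\bigcup_vY_{\{v\}}\simeq L$, so $Y$ is simply connected.

Let $X$ be the quotient of $G\times Y$ that identifies $(g,y)$ with $(g',y)$ when $g^{-1}g'\in G_\sigma$, where $\sigma$ is the type of the open cell containing $y$. A cell of type $\sigma$ is attached to cells whose types contain $\sigma$. So $X$ is a $G$-CW-complex with one orbit of cells for each cell of $Y=\{1\}\times Y$, and a cell of $Y$ of type $\sigma$ has stabilizer $G_\sigma$.

We check that $X$ is simply connected. It is connected, because $Y$ is connected and $G$ is generated by subgroups that fix points of $Y$. Let $y\mapsto\widetilde y$ be a lift of $Y$ to the universal cover $\widetilde X$. Each $g\in G_v$ fixes the connected complex $Y_{\{v\}}$ pointwise, so it has a unique lift $s(g)$ to $\widetilde X$ that fixes the lift of $Y_{\{v\}}$ pointwise. By uniqueness, $s$ is a homomorphism on $G_v$. Let $u,v$ be adjacent, $g\in G_u$ and $h\in G_v$. Then $[s(g),s(h)]$ is a deck transformation that fixes the lift of $Y_{\{u,v\}}$, so it is trivial. Thus $s$ extends to $G$, and $(g,y)\mapsto s(g)\widetilde y$ defines a continuous section of $\widetilde X\to X$. Hence $\widetilde X=X$.

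It remains to check the stabilizers. The character is non-zero on all of them. By Theorems \ref{thm:sikorav} and \ref{thm:depth} and Lemma \ref{lem:kunneth} ii), every clique satisfies
$$d_\Z(G_\sigma,\chi)+c_\Q(\lk(\sigma))\geq3.$$
If there is a $1$-cell of type $\sigma$, then $c_\Q(\lk(\sigma))=1$, so $[\chi]\in\Sigma^1(G_\sigma,\Z)=\Sigma^1(G_\sigma)$. If there is a $0$-cell of type $\sigma$, then $c_\Q(\lk(\sigma))=0$, so $[\chi]\in\Sigma^2(G_\sigma,\Z)$. In this case $\sigma$ is a maximal clique, and $|\sigma|\geq2$ because $L$ is connected and is not a point. Theorem \ref{thm:product} ii) then gives $[\chi]\in\Sigma^2(G_\sigma)$. By Theorem \ref{thm:action}, $[\chi]\in\Sigma^2(G)$.

Suppose now that $v$ is a dead vertex, and let $A$ and $J$ be as in (\ref{eq:amalgam}). By Proposition \ref{prop:dead} we have $d_\Z(A,\chi)\geq3$ and $d_\Z(J,\chi)\geq2$. The living complex of $A$ is still $L^\chi$, so $[\chi]\in\Sigma^2(A)$ by induction. Also, $\chi(J)\neq0$ and $[\chi]\in\Sigma^1(J)$.

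In the Bass--Serre tree of (\ref{eq:amalgam}), the neighbours of the vertex $G_v\times J$ are the distinct cosets $hA$, $h\in G_v$. Replace the star of this vertex by the universal cover of $B_v$, identifying its vertex $h$ with $hA$ and letting $J$ act trivially. Do the same, equivariantly, at all the translates. The result is a contractible $G$-CW-complex with cocompact $2$-skeleton. Its vertex stabilizers are conjugate to $A$, and all its other cell stabilizers are conjugate to $J$. Theorem \ref{thm:action} gives $[\chi]\in\Sigma^2(G)$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:homotopical})]
Part i) follows from Propositions \ref{prop:necessary} and \ref{prop:sufficient} and the equality $\Sigma^n(G)=\Sigma^2(G)\cap\Sigma^n(G,\Z)$. For ii), if $[\chi]\in\Sigma^n(G)$, then every dead vertex has a living neighbour by Theorem \ref{thm:field}, so $v$ is adjacent to all the other vertices. When $v$ has this property, $G=G_v\times G_{V\setminus\{v\}}$ and Theorem \ref{thm:product} ii) applies.
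\end{proof}

\section{Applications}\label{sec:appl}

We start with the invariant that controls finite presentability. As soon as there are two living vertices, it depends on the vertex groups only through $\Sigma^1$. Call a vertex $v$ \textbf{weak} if it is dead or $[\chi]\notin\Sigma^1(G_v)$. These are the vertices of weight $1$, over any ring.

\begin{corollary}
Let the vertex groups be finitely presented and assume that $\chi$ has at least two living vertices. Then $[\chi]\in\Sigma^2(G)$ if and only if
\begin{enumerate}
\item[i)] $L^\chi$ is simply connected,
\item[ii)] the living link of every weak vertex is non-empty and connected, and
\item[iii)] the living link of every edge joining two weak vertices is non-empty.
\end{enumerate}
\end{corollary}
\begin{proof}
The conditions are necessary by Theorem \ref{thm:field} and Proposition \ref{prop:necessary}. Conversely, they give the weighted $2$-link condition over $\Z$ at every clique of weight at most $2$, except possibly at a single vertex of weight $2$. Such a vertex is living, and it has a living neighbour because $L^\chi$ is connected and is not a point. So the condition holds there too, and Theorems \ref{thm:integers} and \ref{thm:homotopical} apply.
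\end{proof}

\subsection{Normal subgroups}

The next lemma is essentially contained in \cite{CZ}. We prove it in the form that we need.

\begin{lemma}\label{lem:normal}
Assume that $\Gamma$ has at least two vertices and is not a join. If $1\neq N\trianglelefteq G$ is finitely generated, then $N$ has finite index in $NG'$.
\end{lemma}
\begin{proof}
We first show that $N$ lies in no $G_U$ with $U\neq V$. Otherwise the union $U$ of the supports of the elements of $N$ is non-empty and proper. As $\Gamma$ is not a join, there are non-adjacent vertices $u\in U$ and $v\notin U$. Take $x\in N$ with $u$ in its support, and $1\neq h\in G_v$. By the normal form, $v$ is in the support of $hxh^{-1}\in N$, which is a contradiction.

Now fix any vertex $v$ and consider the Bass--Serre tree of (\ref{eq:amalgam}). Some other vertex of $\Gamma$ is not adjacent to $v$, so $J$ is a proper subgroup of both factors and the tree has no proper non-empty $G$-invariant subtree. If $N$ fixed a vertex, then by normality it would fix the whole tree and lie in $J=G_{\lk(v)}$, which we have excluded. So the finitely generated group $N$ has a unique minimal invariant subtree and acts cocompactly on it. By normality this subtree is the whole tree. Hence $N$ has finitely many orbits of edges, that is, $NJ$ has finite index in $G$.

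Therefore the image of each $G_v$ in $G/N$ centralizes a subgroup of finite index. The intersection of these finitely many subgroups is central. By Schur's theorem, $(G/N)'=NG'/N$ is finite.
\end{proof}

\begin{proof}[Proof (Corollary \ref{cor:normal})]
If $N$ is of type $FP_n$ or $F_n$, it is finitely generated, so it has finite index in $NG'$ by Lemma \ref{lem:normal}. Whenever this index is finite, $N$ and $NG'$ have the same finiteness properties, and the same characters vanish on both. Now apply Theorem \ref{thm:BR} to $NG'$, together with Theorem \ref{thm:integers} or \ref{thm:homotopical}.
\end{proof}

\subsection{Graph products of Baumslag--Solitar groups}

Let $G_v=BS(1,m_v)$ with $m_v\geq2$ for every $v$, and let $\chi:G\to\Z$ be non-zero on every vertex group. By Examples \ref{ex:weights}, each vertex has weight $1$ for one of the characters $\pm\chi$ and weight $\infty$ for the other. Colour a vertex red if it has weight $1$ for $\chi$, and blue otherwise. Every colouring arises from some $\chi$.

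\begin{corollary}
The group $\Ker(\chi)$ is of type $FP_n$ if and only if $\lk(\sigma)$ is $(n-1-|\sigma|)$-acyclic over $\Z$ for every monochromatic clique $\sigma$, including the empty one. For $n\geq2$, it is of type $F_n$ if and only if, in addition, $L$ is simply connected.
\end{corollary}
\begin{proof}
The cliques of finite weight for $\chi$ are the red ones, those for $-\chi$ are the blue ones, and in both cases the weight is $|\sigma|$. Apply Theorems \ref{thm:BR}, \ref{thm:integers} and \ref{thm:homotopical}. If $\Gamma$ is a single vertex, then for $n\geq1$ the link condition fails and $\Ker(\chi)$ is not finitely generated, so the statement also holds in that case.
\end{proof}

For example, let $\Gamma$ be a path with four vertices. The complex $L$ is contractible, so the Bestvina--Brady subgroup of the corresponding RAAG is of type $F_\infty$. With Baumslag--Solitar vertex groups, every kernel as above is finitely generated. None is of type $FP_2$, because an interior vertex of the path has a disconnected link.

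\end{document}
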